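\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{assumption}{Assumption B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title[Clonal interference in a model for the Lenski experiment]{Clonal interference in an individual-based model for the Lenski experiment, and the range of the power law for the relative fitness}
\author{Claude}
\date{Autonomous unpublished manuscript}

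\begin{abstract}
Gonz\'alez Casanova, Kurt, Wakolbinger and Yuan introduced an individual-based model for the Lenski experiment and proved that its relative fitness follows a square-root law, under conditions that rule out clonal interference. We remove these conditions. Let the population size be $N$, and let a mutation raise the reproduction rate by $\varrho_N\to0$. For an arbitrary daily mutation probability $\mu_N$, the square-root law holds on some time scale if and only if $N\varrho_N\to\infty$. The time scale is $\varrho_N^{-2}\big(\mu_N^{-1}+\frac{\gamma}{\gamma-1}\log(N\varrho_N)\big)$, where $\gamma$ is the daily growth factor. We also allow many mutations per day. Under a mild smallness condition on $\varrho_N$, we find the time scale up to the point where mutation pressure becomes comparable to selection, and show that the law fails from there on.
\end{abstract}

\maketitle

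\section{Introduction}

In the \emph{Lenski experiment}, twelve populations of E.\ coli have been propagated since 1988 in daily cycles. The bacteria multiply until their glucose is used up, and about one percent of them are then moved to fresh medium. Their fitness relative to the founder strain keeps rising at a decreasing pace, and the data are well described by a power law \cite{WRL}.

Gonz\'alez Casanova, Kurt, Wakolbinger and Yuan \cite{GKWY} turned this routine into an individual-based model. Each day, $N$ founders grow as Yule processes until the expected population size is $\gamma N$, and $N$ cells are sampled for the next day. With probability $\mu_N$ one of them mutates, which adds $\varrho_N$ to its reproduction rate. The main theorem of \cite{GKWY} assumes
\begin{equation}\label{old}
\varrho_N\sim N^{-b},\qquad \mu_N\sim N^{-a},\qquad 0<b<1/2,\qquad a>3b .
\end{equation}
It states that the relative fitness on day $\lfloor \varrho_N^{-2}\mu_N^{-1}t\rfloor$ converges to
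\begin{equation}\label{parabola}
f(t)=\sqrt{1+\frac{2C(\gamma)t}{r_0^2}},\qquad C(\gamma)=\frac{\gamma\log\gamma}{\gamma-1},
\end{equation}
where $r_0$ is the initial reproduction rate. Condition \eqref{old} ensures that every mutation is fixed or lost before the next one arrives. It is conjectured in \cite{GKWY} that $a>b$ is enough, and Udomchatpitak and Schweinsberg \cite{US} suggest that $a>0$ may be enough. The inclusion of \emph{clonal interference}, the competition between beneficial mutations that is seen in the real experiment, is left open in \cite{GKWY}.

In this paper we determine exactly when the square-root law holds in this model. For all $\varrho_N\to0$ with $N\varrho_N\to\infty$, and all $\mu_N\in(0,1]$, the relative fitness converges to $f$ on the time scale
\begin{equation}\label{scale1}
\frac1{\varrho_N^2}\Big(\frac1{\mu_N}+\frac{\gamma}{\gamma-1}\log(N\varrho_N)\Big)
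\end{equation}
(Theorem \ref{thm:main}). If $N\varrho_N\not\to\infty$, no time scale gives the limit $f$ (Theorem \ref{thm:nec}). In particular, the theorem of \cite{GKWY} holds with its original time scale if and only if $N\varrho_N\to\infty$ and $\mu_N\log(N\varrho_N)\to0$. For power laws this means $0<b<1$ and $a>0$, which confirms both conjectures.

We also treat the case in which each founder mutates independently, so that the mean number $\mu_N$ of mutations per day may be large. Subject to a condition that holds whenever $\varrho_N=O(1/\log N)$, the square-root law persists precisely as long as $\mu_N=o(N\varrho_N\log(N\varrho_N))$. A single formula, \eqref{scale} below, gives the time scale in this whole range.

The rest of this section reviews related work and explains the time scale. Section \ref{sec:model} contains the model and the results, and Section \ref{sec:proofs} the proofs. Two lemmas on a single daily cycle are proved in the Appendix.

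\subsection{Earlier work on recurrent beneficial mutations}
Baake, Gonz\'alez Casanova, Probst and Wakolbinger \cite{BGPW} study clonal interference in the model of \cite{GKWY} by simulations and by a refinement of the heuristics of Gerrish and Lenski \cite{GL}. Haldane's formula for a single mutation is proved for classes of Cannings models with moderate selection in \cite{Hal1,Hal2}.

Rigorous results on interfering mutations mostly concern the Moran model. Write $s$ for its selection coefficient and $u$ for its mutation rate per individual. For $Nu\log N\to0$ and $N^{-\eta}\ll s\ll1$ with $\eta<1$, the times of a fixed number of sweeps are asymptotically Poisson \cite{US}. For fixed $s$ and $Nu\asymp1/\log N$, Hermann et al.\ \cite{HGSTW} obtain a limiting system of interacting trajectories, and compute its speed when the fitness increments are constant. For moderate selection this regime is the subject of a conjecture in \cite{BHTW}.

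Durrett and Mayberry \cite{DM} treat fixed $s$ and $u=N^{-\alpha}$ with $0<\alpha<1$. They find a piecewise linear limit on a logarithmic scale, and compute the asymptotic spacing of the sweeps in the first two of infinitely many parameter ranges. Schweinsberg \cite{Sch} confirms the speed predicted by Desai and Fisher \cite{DF} in a range where $u=N^{-o(1)}$ and $\log^2(s/u)\gg\log N$. For fixed $s$ and $u$, bounds on the speed are given in \cite{YEC,Kel1,Kel2}; those of Kelly are of order $\log N/(\log\log N)^2$.

The limit theorems in \cite{US,HGSTW,DM,Sch} each cover one parameter range, and follow the population for a bounded number of sweeps or turnover times. The fitness curve \eqref{parabola} is made of about $1/\varrho_N$ adaptive steps, and atypical configurations do occur along the way. Our estimates are therefore designed to hold from every configuration, or in expectation for each step separately.

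\subsection{The duration of an adaptive step}
The following considerations are heuristic. We measure time by the \emph{growth clock}, which adds up the lengths of the daily growth phases, and put $L=\log(N\varrho_N)$ and $\kappa=\gamma/(\gamma-1)$.

On a day of length $\sigma$ a mutant has selective advantage $\varrho_N\sigma$, and it becomes established with probability $\kappa\varrho_N\sigma$. The wait for such a mutant thus takes a mean growth time $1/(\kappa\mu_N\varrho_N)$. Its family then needs a growth time $L/\varrho_N$ to get from size $1/\varrho_N$ to size $N$. If $\mu_N\le1$, the mutations arriving in the meantime are wasted, because they occur on the old background. Adding the two times leads to \eqref{scale1}. Corrections of this kind appear in the heuristics of \cite{BGPW} and, for strong selection, in \cite{HGSTW}.

If $\mu_N$ is large, we use the picture of a deterministic wave with a stochastic edge \cite{RWC,DF,DM}. Let $u=\mu_N/N$. A new fitness class is established when its predecessor has about $1/u$ members. It is then smaller than its predecessor by a factor $e^{\ell}$, where $\ell\approx\log(\varrho_N/u)$, and the logarithm of this factor decreases at speed $\varrho_N$. If classes are established at intervals $\Lambda/\varrho_N$, comparing the newest class with the bulk gives
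\[
\sum_{j\ge0}(\ell-j\Lambda)^+=L,\qquad\text{that is,}\qquad \Lambda=\max_{q\ge2}\frac{2(q\ell-L)}{q(q-1)} .
\]
The terms $q=2,3$ agree with the spacings in \cite{DM} when the selection coefficient there tends to zero. For very large $u$, the continued influx of mutants into established classes changes $\ell$ to $\log(\varrho_NL/u)$. For $\ell\ll L$ one has $\Lambda\sim\ell^2/(2L)$, which is to leading order the prediction of Rouzine, Brunet and Wilke \cite{RBW}.

\subsection{Clonal interference and diminishing returns}
In all these regimes the growth time of a step does not depend on the current fitness. The reproduction rate $r$ therefore increases linearly on the growth clock. Since a day lasts $(\log\gamma)/r$, it increases like a square root when time is counted in days. Clonal interference between mutations of equal effect thus changes the time unit and leaves the shape of the curve as it is. The same holds for the more general power laws that \cite{GKWY} obtain from fitness-dependent increments (Theorem \ref{thm:epi}). We do not treat random fitness increments.

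\section{Model and main results}\label{sec:model}

\subsection{Daily cycles with recurrent mutation}
Fix $\gamma>1$, $r_0>0$ and a continuous function $\psi:[1,\infty)\to(0,\infty)$. An individual that carries $k$ mutations belongs to \emph{class} $k$ and reproduces at rate $r_k$, where
\[
r_{k+1}=r_k+\varrho_N\,\psi(r_k/r_0).
\]
The basic case is $\psi\equiv1$. Day $i$ begins with $N$ founders, whose rates are $R_{i,1},\dots,R_{i,N}$. On day $0$ all of them are in class $0$.

\begin{definition}[Daily cycle]
The length $\sigma_i$ of day $i$ is defined by $\sum_{\nu=1}^Ne^{R_{i,\nu}\sigma_i}=\gamma N$. The founders start independent Yule processes with their respective rates. At time $\sigma_i$, $N$ cells are sampled uniformly without replacement. They become the founders of day $i+1$ after one of the following mutation schemes has been applied.
\begin{itemize}
\item[(M1)] With probability $\mu_N\in(0,1]$, one uniformly chosen sampled cell moves up one class.
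\item[(M2)] Each sampled cell independently moves up one class with probability $\mu_N/N\in(0,1]$.
\end{itemize}
\end{definition}

Scheme (M1) gives the model of \cite{GKWY}. Unless one of the schemes is named, our statements hold for both. As in \cite{GKWY}, the \emph{relative fitness} is
\[
F_i=\frac1{r_0t_c}\log\Big(\frac1N\sum_{\nu=1}^Ne^{R_{i,\nu}t_c}\Big),
\]
where the competition time $t_c>0$ is arbitrary and may depend on $i$. The \emph{growth clock} is $\tau(i)=\sigma_0+\dots+\sigma_{i-1}$. We write $X_k(i)$ for the number of founders of day $i$ in class $k$, and put
\[
S_k(i)=\sum_{j\ge k}X_j(i),\qquad T_k(n)=\inf\{i\ge0:S_k(i)\ge n\}.
\]

\subsection{Genetic and adaptive evolution under clonal interference}
Let $\kappa=\gamma/(\gamma-1)$. For $N\varrho_N>1$ define
\begin{equation}\label{Lambda}
L_N=\log(N\varrho_N),\qquad \ell_N=\min\Big\{L_N,\ \log\frac{N\varrho_NL_N}{\mu_N}\Big\},\qquad
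\Lambda_N=\max_{q=2,3,\dots}\frac{2(q\ell_N-L_N)}{q(q-1)},
\end{equation}
and
\begin{equation}\label{scale}
\Theta_N=\frac1{\kappa\mu_N}+\Lambda_N,\qquad
\T_N=\frac{\kappa\Theta_N}{\varrho_N^2}=\frac1{\varrho_N^2}\Big(\frac1{\mu_N}+\kappa\Lambda_N\Big).
\end{equation}
The following replaces Assumption A of \cite{GKWY}.

\begin{assumption}
We have $\varrho_N\to0$, and
\[
\text{\rm i)}\ \ N\varrho_N\to\infty,\qquad\quad
\text{\rm ii)}\ \ \mu_N=o(N\varrho_NL_N),\qquad\quad
\text{\rm iii)}\ \ \varrho_NL_N/\ell_N\to0 .
\]
\end{assumption}

If $\varrho_N\to0$, i) holds and $\mu_N\le L_N$, then $\ell_N=\Lambda_N=L_N$, and ii) and iii) are automatic. So under (M1) the assumption says only that $\varrho_N\to0$ and $N\varrho_N\to\infty$, and $\T_N$ equals \eqref{scale1}. In general, given i), condition ii) says that $\ell_N\to\infty$. Condition iii) keeps the spread of rates within the population small. It corresponds to condition A3 in \cite{Sch}, and follows from i) and ii) if $\varrho_N=O(1/\log N)$.

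Our first result describes the accumulation of mutations on the growth clock. For $r\ge r_0$ let
\[
k(r)=\min\{k:r_k\ge r\},\qquad I(r)=\int_{r_0}^r\frac{dx}{\psi(x/r_0)^2}.
\]

\begin{theorem}[Speed of genetic evolution]\label{thm:clock}
Under Assumption B, for all $r>r_0$ and $\eps\in(0,1)$, both
\[
\frac{\varrho_N^2}{\Theta_N}\,\tau\big(T_{k(r)}(1)\big)\qquad\text{and}\qquad
\frac{\varrho_N^2}{\Theta_N}\,\tau\big(T_{k(r)}((1-\eps)N)\big)
\]
converge in probability to $I(r)$.
\end{theorem}

\begin{theorem}[Square-root law for the relative fitness]\label{thm:main}
Let $\psi\equiv1$. Under Assumption B, the processes $(F_{\lfloor\T_Nt\rfloor})_{t\ge0}$ converge in probability, locally uniformly, to the function $f$ in \eqref{parabola}.
\end{theorem}

\begin{theorem}[Necessity]\label{thm:nec}
Let $\psi\equiv1$ and $\varrho_N\to0$. Suppose that for some positive numbers $\T_N'$ the processes $(F_{\lfloor\T'_Nt\rfloor})_{t\ge0}$ converge in probability, locally uniformly, to $f$. Then conditions {\rm i)} and {\rm ii)} of Assumption B hold.
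\end{theorem}

\begin{corollary}[The original time scale]\label{cor:orig}
Assume {\rm(M1)}, $\psi\equiv1$ and $\varrho_N\to0$. The processes $(F_{\lfloor\varrho_N^{-2}\mu_N^{-1}t\rfloor})_{t\ge0}$ converge to $f$ if and only if $N\varrho_N\to\infty$ and $\mu_N\log(N\varrho_N)\to0$. If $N\varrho_N\to\infty$ and $\mu_N\log(N\varrho_N)\to\lambda\in[0,\infty]$, they converge to $t\mapsto f(t/(1+\kappa\lambda))$.
\end{corollary}

\begin{proof}
The second assertion follows from Theorem \ref{thm:main} and \eqref{scale1}. Applied along subsequences, it gives the first one together with Theorem \ref{thm:nec}.
\end{proof}

\begin{remark}[Power laws]
Let $\varrho_N\sim N^{-b}$ with $b>0$, and $\mu_N\sim N^{-a}$. By Theorems \ref{thm:main} and \ref{thm:nec}, the square-root law holds on some time scale if and only if $b<1$ and $a\ge b-1$. In this range,
\[
\Theta_N\sim
\begin{cases}
N^a/\kappa, & a>0,\\[2pt]
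\displaystyle\max_{q\ge2}\frac{2\big((q-1)(1-b)+qa\big)}{q(q-1)}\,\log N, & b-1<a\le0,\\[8pt]
\displaystyle\frac{(\log\log N)^2}{2(1-b)\log N}, & a=b-1 .
\end{cases}
\]
In the last case the individual mutation probability is of the same order as the selective advantage. The speed then has the order found in \cite{Kel1,Kel2} for the Moran model with fixed parameters, and here its constant is identified.
\end{remark}

\begin{theorem}[Epistasis]\label{thm:epi}
Under Assumption B and for general $\psi$, the processes $(F_{\lfloor\T_Nt\rfloor})_t$ converge in probability to the solution of
\[
\dot h(t)=\frac{C(\gamma)\psi(h(t))^2}{r_0^2\,h(t)},\qquad h(0)=1,
\]
locally uniformly on its maximal interval of existence. For $\psi(x)=x^{-\alpha}$ with $\alpha>-1$, this solution is $h(t)=\big(1+2(1+\alpha)C(\gamma)t/r_0^2\big)^{1/(2(1+\alpha))}$.
\end{theorem}

\section{Proof of the main results}\label{sec:proofs}

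Most of the work goes into Theorem \ref{thm:clock}. Sections \ref{sec:oneday} to \ref{sec:delay} provide the tools. In Section \ref{sec:lower} we bound the time of the first appearance of a class from below, with high probability. In Sections \ref{sec:upper1} and \ref{sec:upper2} we bound the time of its takeover from above, in expectation. The two bounds match, which gives Theorems \ref{thm:clock}, \ref{thm:main} and \ref{thm:epi} in Section \ref{sec:finish}. Theorem \ref{thm:nec} is proved in Section \ref{sec:nec}.

\medskip\noindent\textbf{Assumptions and notation.}
We drop the index $N$ and write $u=\mu/N$. Under both schemes, each sampled cell mutates with probability $u$. Throughout, $\varrho\to0$ and $N$ is large. Assumption B is in force only in Sections \ref{sec:lower} to \ref{sec:finish}.

Fix $r^*>r_0$, put $k^*=k(r^*)$, and suppress all mutations of individuals in class $k^*$. This \emph{truncated model} agrees with the original one until class $k^*$ appears, and we work with it unless stated otherwise. It is a finite Markov chain that is absorbed in class $k^*$, and $(\F_i)$ denotes its filtration. Positive constants $c,C$ may change from line to line and may depend on $\gamma,r_0,r^*,\psi$. Terms $o(\cdot)$ refer to $N\to\infty$ and are uniform in the class and in the configuration.

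Put $\delta_k=r_k-r_{k-1}$. Then $c\le\sigma_i\le C$, $k^*\le C/\varrho$, and $c\varrho\le\delta_k\le C\varrho$ for $1\le k\le k^*$. Moreover, $\delta_j/\delta_k\to1$ if $|j-k|=o(1/\varrho)$, and a Riemann sum gives
\begin{equation}\label{riemann}
\sum_{j=1}^k\frac1{\delta_j}=\frac{I(r_k)+o(1)}{\varrho^2}.
\end{equation}
Omitting the day from the notation, we write
\[
y_k=\frac{S_k}N,\qquad z_k=1-y_k,\qquad \bar R=\frac1N\sum_\nu R_\nu,\qquad D_k=\frac1N\sum_\nu(r_k-R_\nu)^+,\qquad g_\nu=e^{R_\nu\sigma}.
\]
In computations for one day, $\E$ is conditional on the founders, and a prime marks a value after sampling and before mutation.

\subsection{Estimates for one daily cycle}\label{sec:oneday}
For a set $A$ of $n$ founders, let $n'$ be the number of their sampled descendants, and put
\[
\bar n=\frac1\gamma\sum_{\nu\in A}g_\nu,\qquad V=\E(n'-\bar n)^2,\qquad n_\wedge=n\wedge(N-n).
\]
This defines in particular $\bar X_k$ and $\bar S_k$. The next two lemmas are proved in the Appendix.

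\begin{lemma}\label{lem:moments}
For $0<n<N$,
\[
|\E n'-\bar n|\le \frac{Cn_\wedge}N,\qquad
\E\exp\Big(\frac{c|n'-\bar n|}{\sqrt{n_\wedge}}\Big)\le C,\qquad
V=\sum_{\nu\in A}v(g_\nu)+O\Big(\frac{n^2}N+\frac n{\sqrt N}\Big),
\]
where $v(g)=g(g+\gamma-2)/\gamma^2$. In particular $v(\gamma)=2/\kappa$, and $V\ge cn$ if $n\le cN$.
\end{lemma}

\begin{lemma}\label{lem:mono}
The following hold with or without truncation.

{\rm a)} Let $n<N$ and let $\varphi$ be a nonincreasing function of the class. Let $\Sigma$ be the sum of $\varphi$ over the founders outside $A$, and $\Sigma'$ its sum over their sampled descendants. Then $\E[\Sigma'\,|\,n']\le\frac{N-n'}{N-n}\Sigma$.

{\rm b)} For $j\ge k$, with the convention $0/0=0$, we have $\E[X_j'/S_k']\le e^{(r_j-r_k)\sigma}X_j/S_k$.
\end{lemma}

Part a) with $A=\emptyset$ shows that $z_k$ and $D_k$ are supermartingales, since mutation can only decrease them. We note three further facts. Jensen's inequality gives $\gamma\ge e^{\bar R\sigma}$, so
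\begin{equation}\label{jensen}
e^{r_k\sigma}/\gamma\le e^{\sigma D_k}\le1+CD_k .
\end{equation}
Sampled families are no larger than the underlying independent Yule families. Hence, for disjoint sets of founders of sizes $n_1$ and $n_2$,
\begin{equation}\label{product}
\E[n_1'n_2']\le Cn_1n_2 .
\end{equation}
Finally, Lemma \ref{lem:moments} and the inequality $e^{-x}\ge1-x+x^2/2-x^3/6$ give, for $\theta>0$,
\begin{equation}\label{laplace}
\E e^{-\theta n'}\ge e^{-\theta\bar n}\Big(1+\frac{\theta^2}2V-\frac{C\theta n}N-C\theta^3n^{3/2}\Big).
\end{equation}

\begin{lemma}\label{lem:drift}
Let $1\le k\le k^*$ and $\Delta_k=\bar S_k-S_k$.

{\rm a)} We have $\Delta_k\ge cS_kD_k$ and $\Delta_k\ge(1-o(1))\delta_k\sigma S_kz_k$.

{\rm b)} If $S_k\le N/2$, then $\Delta_k\ge c\sum_{j\ge k}X_j(\varrho+D_j)$.

{\rm c)} If $N\varrho\to\infty$, then $|\E S_k'-\bar S_k|=o(\Delta_k)$ and $\E\sum_{i\ge0}\Delta_k(i)\le2N$.
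\end{lemma}

\begin{proof}
Let $A$ consist of the founders of class at least $k$. Since $\sum_\nu g_\nu=\gamma N$,
\[
\Delta_k=\frac1{\gamma N}\sum_{\nu\in A,\ \nu'\notin A}(g_\nu-g_{\nu'})\ge\frac cN\sum_{\nu\in A,\ \nu'\notin A}(R_\nu-R_{\nu'})\ge cS_kD_k .
\]
Also $g_\nu\ge e^{\delta_k\sigma}g_{\nu'}$ in this sum. So the odds $\bar S_k/(N-\bar S_k)$ are at least $e^{\delta_k\sigma}S_k/(N-S_k)$, which completes a). In b), for $j\ge k$, each founder outside $A$ contributes more to $D_j$ than any founder in $A$. Thus $N^{-1}\sum_{\nu'\notin A}(r_j-R_{\nu'})\ge D_j/2\ge c\varrho$, and b) follows from the display.

The first claim in c) follows from a) and Lemma \ref{lem:moments}. It shows that the expected daily increment of $S_k$ is at least $\Delta_k/2$. As $S_k\le N$, the second claim follows.
\end{proof}

\subsection{Mutations arising in small classes}\label{sec:barrier}
We show that a class is unlikely to become established before the class below it has about $1/u$ members. The chance of a mutant depends on its lead over the population, for which we have no a priori bound. We therefore build the lead into the test function.

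\begin{lemma}\label{lem:H}
There is a constant $C_0$ such that for all $\vartheta\ge\varrho\vee(C_0/N)$, all $1\le j\le k^*$ and all finite stopping times $T$,
\[
\E\big[1\wedge\vartheta X_j(T)\big]\le Cu\,\E\sum_{i<T}X_{j-1}(i)\big(\vartheta+D_{j-1}(i)\big).
\]
\end{lemma}

\begin{proof}
Write $n=X_j$ and $\Sigma=ND_j$, and put
\[
\theta=C_1\Big(\vartheta+\frac{\Sigma}{(N-n)\vee(N/2)}\Big),\qquad H=1-e^{-\theta n}.
\]
Let $\zeta$ be the first day with $\theta n\ge c_0$. Here $c_0\le1$ is a small constant and $C_1\ge1$ a large one.

Consider a day before $\zeta$ with $n\ge1$. Then $n\le N/C_0$, $\theta\ge C_0/N$ and $\theta\sqrt n<c_0$. For $C_0$ large and $c_0$ small, \eqref{laplace} gives $\E e^{-\theta n'}\ge\exp(-\theta\bar n+c\theta^2n)$. By \eqref{jensen}, $\bar n-n\le CnD_j\le Cn\theta/C_1$. For $C_1$ large we get $\E e^{-\theta n'}\ge e^{-\theta n}$. Lemma \ref{lem:mono} a) gives $\E[\theta'\,|\,n']\le\theta$, so by concavity
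\[
\E H'\le\E[1-e^{-\theta n'}]\le H .
\]
This is trivially true also for $n=0$.

Mutation does not increase $\Sigma$. It increases $n$ by at most the number $B$ of mutations that hit class $j-1$. The product $\theta n$ is nondecreasing in $n$ and in $\Sigma$, and its derivative in $n$ is at most $C_1(\vartheta+4\Sigma/N)$. So mutation increases $H$ by at most $CB(\vartheta+D_j')$. By \eqref{product} and $D_j'\le D_{j-1}'+C\varrho$, this has mean at most $CuX_{j-1}(\vartheta+D_{j-1})$. It remains to sum over the days before $T\wedge\zeta$, using $H(0)=0$ and $H(T\wedge\zeta)\ge c\,(1\wedge\vartheta X_j(T))$.
\end{proof}

\begin{lemma}\label{lem:barrier}
If $C_0$ is large enough, the following holds. Let $C_0\le n\le N/C_0$, $\vartheta=\varrho\vee(1/n)$ and $0\le k\le k^*$, and let $T\le T_k(n)$ be a stopping time. Then
\[
\E\big[1\wedge\vartheta S_{k+d}(T)\big]\le(C_0un)^d,\qquad d\ge0 .
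\]
\end{lemma}

\begin{proof}
Let $g^*$ be a constant upper bound for the $g_\nu$. Fix a bounded nondecreasing function $\chi_0$ on $[0,\infty)$ with three bounded derivatives and with $\chi_0(x)=x+x^2$ on $[0,g^*]$. Put $\chi(m)=n\chi_0(m/n)$, so that $\chi(m)\le Cn(1\wedge\vartheta m)$.

Let $j\ge k$. Before $T$ we have $m:=S_j<n$. Expanding $\chi$ around $\bar m$ and using Lemma \ref{lem:moments}, we obtain for $C_0$ large
\[
\E\chi(m')-\chi(m)\ge\Delta_j+\frac Vn-\frac{Cm}N-\frac{Cm^{3/2}}{n^2}\ge\Delta_j+\frac{cm}n .
\]
Mutation does not decrease $S_j$. With Lemma \ref{lem:drift} b) it follows that
\begin{equation}\label{occ}
\E\sum_{i<T}\sum_{j'\ge j}X_{j'}(i)\big(\vartheta+D_{j'}(i)\big)\le Cn\,\E\big[1\wedge\vartheta S_j(T)\big].
\end{equation}
Summing Lemma \ref{lem:H} over all classes above $j$, we get $\E[1\wedge\vartheta S_{j+1}(T)]\le Cun\,\E[1\wedge\vartheta S_j(T)]$. The constant $C$ does not grow when $C_0$ is enlarged. Take $C_0\ge C$ and iterate.
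\end{proof}

From now on $C_0$ is fixed. Choosing $T=T_k(n)\wedge T_{k+d}(m)$, we obtain
\begin{equation}\label{hit}
\P\big(T_{k+d}(m)\le T_k(n)\big)\le\frac{(C_0un)^d}{\vartheta m},\qquad 0<m\le1/\vartheta .
\end{equation}
In particular, with $d_0=\lceil2\log(1/\varrho)\rceil=o(1/\varrho)$,
\begin{equation}\label{max}
\P\big(T_{k+d_0}(1)\le T_k(n)\big)\le\varrho\qquad\text{if } C_0un\le1/e .
\end{equation}

\subsection{Growth of a class relative to its predecessors}\label{sec:delay}

\begin{lemma}\label{lem:delay}
Let $k\ge0$, $\theta>0$ and $J\in\{1,\infty\}$, and let $T$ be a finite stopping time. For $i\ge T$ put $t_i=\tau(i)-\tau(T)$ and
\[
\Pi_i=1+\sum_{k<j\le k+J}\frac{X_j(i)}{S_k(i)}\,e^{\theta(j-k)-(r_j-r_k)t_i}.
\]
Then for all $\omega>0$,
\[
\P\Big(\sup_{i\ge T}\Pi_i>\omega\,\Pi_T\exp(Cue^\theta/\varrho)\,\Big|\,\F_T\Big)\le1/\omega .
\]
\end{lemma}

\begin{proof}
Write $w_j(t)=e^{\theta(j-k)-(r_j-r_k)t}$. By Lemma \ref{lem:mono} b), $\E[X_j'/S_k']\,w_j(t_{i+1})\le(X_j/S_k)\,w_j(t_i)$. Mutation does not decrease the denominator $S_k$. A mutation in class $j\ge k$ adds at most $w_{j+1}(t_{i+1})\le e^{\theta-c\varrho t_{i+1}}w_j(t_{i+1})$ to the weighted numerator. Since $w_k=1$ and $X_k'\le S_k'$, we obtain
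\[
\E[\Pi_{i+1}\,|\,\F_i]\le\big(1+ue^{\theta-c\varrho t_{i+1}}\big)\Pi_i .
\]
The product of these factors over all $i\ge T$ is at most $\exp(Cue^\theta/\varrho)$. The maximal inequality for nonnegative supermartingales completes the proof.
\end{proof}

Let $J=\infty$, and suppose that $\bar\delta\ge\delta_j$ for all $j>k$ with $S_j(i)>0$. Then for $d\ge1$,
\begin{equation}\label{ratio}
\frac{S_{k+d}(i)}{S_k(i)}\le\Pi_i\,e^{-d(\theta-\bar\delta t_i)} .
\end{equation}
This follows from the definition of $\Pi_i$ if $\bar\delta t_i\le\theta$, and from $\Pi_i\ge1$ otherwise.

\subsection{Lower bound for the time of first appearance}\label{sec:lower}
We now impose Assumption B. Passing to subsequences, we may assume that $\mu L$ converges in $[0,\infty]$ and that $\ell/L$ converges in $[0,1]$. Constants may depend on the latter limit.

Taking $q=\lceil2L/\ell\rceil$ in \eqref{Lambda}, and using $q\ell-L\le q^2\ell^2/(4L)$ for all $q$, one finds
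\begin{equation}\label{Lbounds}
\frac{2\ell^2}{9L}\le\Lambda\le\frac{\ell^2}L,\qquad
\Lambda\sim\frac{\ell^2}{2L}\ \text{ if }\ell/L\to0 .
\end{equation}
Since $\Lambda\ge2\ell-L$, also $\Lambda\sim L$ if $\ell/L\to1$. By the definition of $\ell$,
\begin{equation}\label{ubound}
u\le\varrho Le^{-\ell},\qquad\text{with equality if }\ell<L .
\end{equation}
If $\mu L\to\infty$, then $\Theta\sim\Lambda$. Indeed, $\mu\Lambda=\mu L$ for $\mu\le L$, and $\mu\Lambda\ge2\ell^2/9$ for $\mu>L$.

\begin{proposition}\label{prop:lower}
For $r_0<r<r^*$ and $x<I(r)$, we have $\P\big(\varrho^2\tau(T_{k(r)}(1))\ge x\Theta\big)\to1$.
\end{proposition}

\begin{proof}
Let $k_1=k(r)-d_0$ and fix a small $\eps>0$. By \eqref{riemann} and \eqref{max} it suffices to find $n\in[C_0,N/C_0]$ with $un\to0$ such that, with probability tending to one,
\begin{equation}\label{goal}
\tau(T_{k_1}(n))\ge(1-C\eps)\,\Theta\sum_{j\le k_1}\frac1{\delta_j}.
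\end{equation}

\emph{Case 1: $\mu L$ is bounded.} Then $\mu\to0$ and $\Lambda=L$. Take $n=N/C_0$ and $\eta=\mu^{1/4}$. Let $U_k$ be the first day with $D_k\le\eta^2\varrho$. These times are nondecreasing in $k$, and $U_k\ge T_k(n)$. For $0\le k<k_1$ let $\mathcal E_k$ be the union of the events
\[
\Big\{\sup_{i\ge U_k}D_k(i)>\eta\varrho\Big\},\qquad
\Big\{\max_{i\le U_k}\varrho X_{k+1}(i)>\eta\Big\},\qquad
\big\{T_{k+2}(1/\varrho)\le T_{k+1}(n)\big\}.
\]
The first has probability at most $\eta$, because $D_k$ is a supermartingale. The third has probability at most $\mu$, by \eqref{hit}. Before $U_k$ we have $X_k(\varrho+D_k)\le2\eta^{-2}X_kD_k\le C\eta^{-2}\Delta_k$. So by Lemma \ref{lem:H} with $\vartheta=\varrho$ and Lemma \ref{lem:drift} c), the second event has probability at most $C\mu\eta^{-3}=C\eta$. Thus $\P(\mathcal E_k)=o(1)$.

We first bound the wait for class $k+1$. Put $M=L\wedge\varrho^{-1/2}$, and let $\zeta$ be the first day from $U_k$ on with
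\[
\varrho X_{k+1}\ge M\qquad\text{or}\qquad D_k>\eta\varrho\qquad\text{or}\qquad\varrho S_{k+2}\ge1 .
\]
Outside $\mathcal E_k$ we have $X_{k+1}\ge n/2$ on day $T_{k+1}(n)$. Hence, outside $\mathcal E_k$,
\begin{equation}\label{order}
U_k<\zeta\le T_{k+1}(n)\le U_{k+1}\qquad\text{and}\qquad\varrho X_{k+1}(\zeta)\ge M .
\end{equation}
On the days in $[U_k,\zeta)$ all but $o(N)$ founders are in class $k$, so $\sigma\sim(\log\gamma)/r_{k+1}$. Write $s=\delta_{k+1}(\log\gamma)/r_{k+1}$, $\lambda=(1+\eps)\kappa s$ and $m=X_{k+1}$. On these days \eqref{jensen} and Lemma \ref{lem:moments} give
\[
\bar m\le m\big(1+(1+o(1))s\big),\qquad V=(2/\kappa+o(1))m,\qquad\lambda^2m=o(1).
\]
By \eqref{laplace}, $\E e^{-\lambda m'}\ge e^{-\lambda m}$. Mutation multiplies this mean by a factor of at least $1-\lambda\mu$. Fix $x\ge0$ and put $T=U_k+\lfloor x/(\lambda\mu)\rfloor$. Then
\[
\E\big[e^{-\lambda X_{k+1}(T\wedge\zeta)}\,\big|\,\F_{U_k}\big]\ge(e^{-x}-o(1))\,e^{-\lambda X_{k+1}(U_k)} .
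\]
Outside $\mathcal E_k$, the last factor is $1-o(1)$, and $e^{-\lambda X_{k+1}(\zeta)}=o(1)$. Therefore
\[
\P(\zeta>T\,|\,\F_{U_k})\ge e^{-x}-o(1)-2\P(\mathcal E_k\,|\,\F_{U_k}).
\]
On $\{\zeta>T\}$ we have $\delta_{k+1}(\tau(T)-\tau(U_k))\ge(1-2\eps)x/(\kappa\mu)$.

Next we bound the duration of the rise of class $k+1$. Apply Lemma \ref{lem:delay} at time $T$ with $J=1$ and $\theta=\omega=L$. Here $ue^\theta/\varrho=\mu$, and $\Pi_T\le1+2M$ on $\{\zeta>T\}$. On this event, with conditional probability at least $1-1/L$, the process $\Pi$ stays below $CL^2$. If $\mathcal E_k$ does not occur, then $X_{k+1}/S_k\ge c$ on day $T_{k+1}(n)$, and this forces $\delta_{k+1}(\tau(T_{k+1}(n))-\tau(T))\ge L-C\log L$.

Put $\xi_k=\delta_{k+1}(\tau(U_{k+1})-\tau(U_k))/\Theta$. We have shown that for each fixed $x\ge0$,
\[
\P\Big(\xi_k\ge(1-2\eps)\frac{x/(\kappa\mu)+L}{1/(\kappa\mu)+L}\,\Big|\,\F_{U_k}\Big)\ge e^{-x}-o(1)-3\P(\mathcal E_k\,|\,\F_{U_k}).
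\]
The fraction is a convex combination of $x$ and $1$, so it has mean one if $x$ is standard exponential. Using a finite grid of values $x$, we find $K=K(\eps)$ with
\[
\E[\xi_k\wedge K\,|\,\F_{U_k}]\ge1-3\eps-3K\,\P(\mathcal E_k\,|\,\F_{U_k}).
\]
The variables $(\xi_k\wedge K-\E[\xi_k\wedge K\,|\,\F_{U_k}])/\delta_{k+1}$ are martingale differences, so their sum has variance $O(\varrho^{-3})$. Together with $\P(\mathcal E_k)=o(1)$, this shows that $\tau(U_{k_1-1})\ge(1-4\eps)\Theta\sum_{j\le k_1}1/\delta_j$ with probability tending to one. Now \eqref{goal} follows from \eqref{order} for $k=k_1-1$.

\smallskip
\emph{Case 2: $\mu L\to\infty$.} Put $\theta=(1-\eps)\ell$, so that $ue^\theta/\varrho\le Le^{-\eps\ell}=o(L)$ by \eqref{ubound}. We choose $n$ and integers $d,p$ as follows.
\begin{itemize}
\item[(a)] If $\lim\ell/L>0$, the maximiser $q$ in \eqref{Lambda} is bounded, and we may assume it constant. Take $n=e^\theta/\varrho$, $d=1$ and $p=q-1$. Then $un\to0$.
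\item[(b)] If $\ell/L\to0$, take $n=C_0\vee(\varrho L)^{-1}$, $p=\lceil1/\eps\rceil$ and $d=\lceil2L/(p\ell)\rceil$. Then $une^\theta\le(C_0\varrho L+1)e^{-\eps\ell}\to0$ by Assumption B iii).
\end{itemize}
Write $T_k=T_k(n)$. Let $\Pi^{(k)}$ be the process of Lemma \ref{lem:delay} for class $k$, with $J=\infty$ and starting time $T_k$. We claim that $\Pi^{(k)}_{T_k}\le L$ with probability $1-o(1)$.

In case (b), $\Pi^{(k)}_{T_k}\le1+\sum_{j\ge1}e^{\theta j}(1\wedge S_{k+j}(T_k)/n)$, which has mean at most $2$ by Lemma \ref{lem:barrier}. In case (a), let $T=T_k\wedge T_{k+1}(1/\varrho)$. By \eqref{hit}, $T_k<T_{k+1}(1/\varrho)$ with probability $1-o(1)$, and on this event
\[
\Pi^{(k)}_{T_k}\le1+\sum_{j\ge0}e^{\theta j}\big(1\wedge\varrho S_{k+1+j}(T)\big).
\]
Lemma \ref{lem:barrier}, for class $k+1$ and threshold $1/\varrho$, bounds the mean of the right-hand side by $1+\sum_{j\ge0}(C_0ue^\theta/\varrho)^j\le3$. This proves the claim. By Lemma \ref{lem:delay}, with probability $1-o(1)$,
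\begin{equation}\label{Pismall}
\sup_{i\ge T_k}\log\Pi_i^{(k)}\le2\log L+CLe^{-\eps\ell}=o(L).
\end{equation}

Call $k\in[pd,k_1]$ \emph{good} if \eqref{Pismall} holds for the classes $k-d,k-2d,\dots,k-pd$, and if $T_{k+d_0}(1)>T_k$. Since $p$ is fixed, each $k$ is good with probability $1-o(1)$. For good $k$ we apply \eqref{ratio} to these $p$ classes on day $T_k$. As $pd+d_0=o(1/\varrho)$, we can take $\bar\delta=(1+o(1))\delta_k$. The product of the $p$ ratios is $S_k/S_{k-pd}\ge n/N$. Hence
\[
d\sum_{m=1}^p\big(\tau(T_k)-\tau(T_{k-md})\big)\ge\frac{\Xi-o(L)}{\delta_k},\qquad\Xi:=pd\,\theta-\log(N/n).
\]
The left-hand side is nonnegative for every $k$, and its sum over $pd\le k\le k_1$ is at most $\frac12d^2p(p+1)\tau(T_{k_1})$. So with probability tending to one,
\[
\tau(T_{k_1})\ge\frac{2(\Xi-o(L))}{d^2p(p+1)}\sum_{j\le k_1}\frac1{\delta_j}.
\]
In case (a), $\Xi=q(1-\eps)\ell-L$ and $d^2p(p+1)=q(q-1)$. In case (b), $\Xi\ge(1-2\eps)L-\log L$ and $d^2p(p+1)\le(4+o(1))(1+\eps)L^2/\ell^2$. By \eqref{Lambda} and \eqref{Lbounds}, the prefactor is at least $(1-C\eps)\Lambda$ in both cases. Since $\Theta\sim\Lambda$, this proves \eqref{goal}.
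\end{proof}

\subsection{Upper bound for the time of takeover: one step at a time}\label{sec:upper1}

\begin{proposition}\label{prop:upper}
For $r_0<r<r^*$ and $\eps\in(0,1)$,
\[
\limsup_{N\to\infty}\frac{\varrho^2}\Theta\,\E\,\tau\big(T_{k(r)}((1-\eps)N)\big)\le I(r).
\]
\end{proposition}

In this section we treat the case $\ell/L\to1$, which includes scheme (M1). We bound the total time that the population spends in one class, weighted by the frequency of that class.

\begin{lemma}\label{lem:occ}
For $1\le k\le k^*$ and $s=\delta_k(\log\gamma)/r_k$,
\[
\E\sum_{i\ge0}\frac{X_{k-1}(i)}N\le\frac{1+o(1)}s\Big(\frac1{\kappa\mu}+L\Big).
\]
\end{lemma}

\begin{proof}
Write $n=S_k$, $z=z_k$ and $\Delta=\Delta_k$. In every configuration,
\begin{equation}\label{sharpdrift}
\Delta\ge(1-o(1))\,snz .
\end{equation}
If $\sigma\ge(1-\sqrt\varrho)(\log\gamma)/r_k$, this is Lemma \ref{lem:drift} a). Otherwise $g_\nu\le\gamma^{1-\sqrt\varrho}$ for all founders below class $k$. Since $\Delta$ is the sum of $1-g_\nu/\gamma$ over these founders, we then have $\Delta\ge c\sqrt\varrho\,Nz$.

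By Lemma \ref{lem:moments} and \eqref{sharpdrift}, always $sV\le C\Delta$. If $n\le N/L$, then \eqref{jensen} and Lemma \ref{lem:drift} b) give $V\le(2/\kappa+o(1))n+C\Delta$, and thus $sV\le(2/\kappa+o(1))\Delta$.

Fix $p\ge1$ and $\beta>0$ with $\beta p<\kappa$. Let $w(x)=(1+\beta sx)^{-p}$ and $\phi(n)=\int_0^nw(x)\,dx$. We claim that
\begin{equation}\label{phidrift}
\E\phi(n')-\phi(n)\ge\big(1-\beta p/\kappa-o(1)\big)\,snz\,w(n).
\end{equation}
Expand $\phi$ to second order around $\bar n$. Within distance $(\bar n+1/s)^{3/4}$ of $\bar n$, the derivative $w'$ changes by a factor $1+o(1)$. By Lemma \ref{lem:moments}, larger deviations contribute
\[
O\big(snz\exp(-c(\bar n+1/s)^{1/4})\big)=o(w(\bar n)\Delta)
\]
to the remainder. By concavity $\phi(\bar n)-\phi(n)\ge w(\bar n)\Delta$. With Lemma \ref{lem:drift} c) we obtain
\[
\E\phi(n')-\phi(n)\ge w(\bar n)\Big(\Delta-o(\Delta)-\frac{\beta p\,sV}{2(1+\beta s\bar n)}\Big)\ge\big(1-\beta p/\kappa-o(1)\big)w(\bar n)\Delta .
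\]
For $n>N/L$ the last step uses $sN/L\to\infty$. If $\Delta\le\sqrt s\,n$, then $w(\bar n)\sim w(n)$, and \eqref{sharpdrift} gives \eqref{phidrift}. Otherwise \eqref{phidrift} holds because $w(\bar n)/w(n)\ge(n/\bar n)^p$ is bounded below.

Now fix a small $\eps>0$. Let $\phi_1$ be the function $\phi$ with $p=1/\eps$ and $\beta=(1-\eps)\eps\kappa$. Let $\phi_2$ be the one with $p=1$ and $\beta=\eps$. With $\mu_1=\mu\wedge1$ and a large constant $K=K(\eps)$, put
\[
\Phi=(\mu_1^{-1}+K)\,\phi_1+\eps\phi_2 .
\]
We show that the expected daily increment of $\Phi(S_k)$ is at least $(1-C\eps)X_{k-1}/N$. By \eqref{phidrift}, growth and sampling contribute nonnegative amounts to both terms, and so does mutation. Recall that $z\ge X_{k-1}/N$.

If $sn\ge\eps^{-2}$, then $\eps\phi_2$ contributes at least $(1-2\eps)z$. If $\eps\le sn\le\eps^{-2}$, then $K\phi_1$ contributes at least $z$, provided $K$ is large. Finally let $sn<\eps$. Retain each mutation with probability $\mu_1/\mu$, and let $B$ count the retained mutations in class $k-1$. Given the sample, $B$ has mean $\mu_1X_{k-1}'/N$, and its second moment is at most twice that. Mutation increases $\phi_1$ by at least $B(1-\kappa s(n'+B))$. Since $n=o(N)$, we have $e^{r_{k-1}\sigma}\ge\gamma-o(1)$, so $\E X_{k-1}'\ge(1-o(1))X_{k-1}$. By \eqref{product}, the expected increase of $\phi_1$ is thus at least $(1-C\eps)\mu_1X_{k-1}/N$.

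Summing over all days gives
\[
(1-C\eps)\,\E\sum_{i\ge0}\frac{X_{k-1}(i)}N\le\Phi(N)\le\frac{\mu^{-1}+1+K}{(1-\eps)^2\kappa s}+\frac{\log(1+\eps sN)}s .
\]
Since $L\to\infty$ and $\eps$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper} for $\ell/L\to1$]
Here $\Theta\sim1/(\kappa\mu)+L$. We have $\sigma\le(\log\gamma)/\bar R\le(\log\gamma)/r_{j-1}+CD_{j-1}$, and $\E\sum_iX_{j-1}D_{j-1}\le CN$ by Lemma \ref{lem:drift}. So Lemma \ref{lem:occ} gives $\E\sum_i\sigma_iX_{j-1}(i)/N\le(1+o(1))\Theta/\delta_j$. Summing over $j\le k:=k(r)$ and using \eqref{riemann},
\[
\E\sum_{i\ge0}\sigma_iz_k(i)\le(I(r)+o(1))\,\Theta/\varrho^2 .
\]
Before $T_k((1-\eps)N)$ we have $1\le z_k+y_kz_k/\eps$. By Lemma \ref{lem:drift}, $\E\sum_iy_kz_k\le C/\varrho$, which is negligible.
\end{proof}

\subsection{Upper bound for the time of takeover: overlapping steps}\label{sec:upper2}
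Now let $\lim\ell/L<1$. Then $\mu\to\infty$, so we are in scheme (M2), and $\Theta\sim\Lambda$.

\begin{lemma}\label{lem:block}
For $\eps\in(0,1/10)$ there is $K=K(\eps)$ with the following property. Let $d=\lceil KL/\ell\rceil$, $0\le k\le k^*-d$ and $k'=k+\lceil(1-\eps)d\rceil$. Start the model in any configuration with $y_k\ge\eps$. Then with probability $1-o(1)$ there is a day $i$ with
\[
y_{k'}(i)\ge1-\eps\qquad\text{and}\qquad\delta_{k+1}\tau(i)\le(1+4\eps)\,d\Lambda .
\]
\end{lemma}

\begin{proof}
We compare the ratios of consecutive smoothed class sizes with a travelling logistic profile. Write $\delta=\delta_{k+1}$. By Assumption B and \eqref{Lbounds}, we have $d\varrho\to0$, $\varrho=o(\Lambda\wedge1)$, and $d\Lambda$ is of order $K\ell$.

\emph{Step 1: the profile.} Put $b=c_1(\Lambda\wedge1)u/\varrho$, where $c_1=c_1(\eps)$ is a small constant chosen in Step 2. By \eqref{Lbounds} and \eqref{ubound}, $b$ is of order $(\ell^2\wedge L)e^{-\ell}$. Hence $b\ge e^{-\ell}$, $b\to0$ and $u=o(b)$. With $S_j=N$ for $j\le0$, define
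\[
W_j=\sum_{l\ge0}b^{(j-l)^+}X_l=bW_{j-1}+(1-b)S_j=(1-b)\sum_{m\ge0}b^mS_{j-m}.
\]
Define $\bar W_j$ in the same way from the $\bar X_l$. Put $\tilde W_j=(1-u)\bar W_j+u\bar W_{j-1}$ and $\tilde S_j=(1-u)\bar S_j+u\bar S_{j-1}$. These are the values predicted for the next day in the absence of noise. Let
\[
P_0=S_k/N,\qquad P_m=W_{k+m}/W_{k+m-1}\in[b,1]\quad(1\le m\le d),
\]
and define $\bar P_m$ and $\tilde P_m$ accordingly. With $\Lambda'=(1+\eps)\Lambda$ and $t_i=(1-\eps)\delta\tau(i)$, put
\[
\beta(t)=\frac{be^t}{1-b+be^t},\qquad\beta_m(i)=\beta(t_i-m\Lambda'),\qquad H_m(i)=\log^+\frac{\beta_m(i)}{P_m(i)},\qquad H_{-1}=0 .
\]
Then $H_m(0)=0$ for all $m$. Call $m$ \emph{active} on day $i$ if $t_{i+1}>m\Lambda'$. If $m$ is not active on day $i$, then $\beta_m(i+1)\le b$, so $H_m(i+1)=0$.

\emph{Step 2: the noiseless dynamics.} Let $m$ be active on day $i$, and let $x=H_m(i)\vee H_{m-1}(i)\le1$. We claim that
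\begin{equation}\label{detstep}
\tilde P_m\ge P_+:=e^{-x}\beta_m(i+1).
\end{equation}
Put $s=\delta\sigma_i$, $P_*=e^{-x}\beta_m(i)\le P_m$ and, for $m\ge1$, $P_{**}=e^{-x}\beta_{m-1}(i)\le P_{m-1}$. The definition of $\beta$ gives
\begin{equation}\label{Pplus}
P_+-P_*\le(e^{(1-\eps)s}-1)P_*(1-P_*),
\end{equation}
and $P_{**}\ge P_+\ge b/e$ because $s\le\Lambda'$. For $m=0$, \eqref{detstep} follows from \eqref{Pplus} and Lemma \ref{lem:drift} a). Let $m\ge1$.

As in the proof of Lemma \ref{lem:drift} a), passing to barred quantities multiplies the odds of the fraction $S_j/W_{j-1}$ by at least $e^{\delta_j\sigma}$. Since $W_j/W_{j-1}=b+(1-b)S_j/W_{j-1}$, this gives
\begin{equation}\label{Psel}
\bar P_m\ge P_m+(1-\eps/3)\,s\,(P_m-b)(1-P_m),
\end{equation}
and also $Q:=\bar W_{k+m-1}/\bar W_{k+m-2}\ge P_{m-1}$. (For $m=1$ use $W_k/W_{k-1}\ge S_k/N$.) The right-hand side of \eqref{Psel} is increasing in $P_m$. Furthermore $\tilde P_m=\Psi(\bar P_m,Q)$, where
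\[
\Psi(P,Q)=\frac{(1-u)P+u}{1-u+u/Q}=P+\frac{u(Q-P)}{(1-u)Q+u}
\]
is increasing in both arguments.

If $P_*\ge3b/\eps$, then \eqref{Pplus} and \eqref{Psel} give $\bar P_m\ge P_+$, and so $\tilde P_m\ge\Psi(P_+,P_+)=P_+$. If $P_*<3b/\eps$, then $\beta_m(i)=o(1)$, and
\[
1-P_*/P_{**}=(1-\beta_m(i))(1-e^{-\Lambda'})\ge(\Lambda\wedge1)/2 .
\]
Since $u\le P_{**}$, we obtain $\tilde P_m\ge\Psi(P_*,P_{**})\ge P_*+u(\Lambda\wedge1)/4=P_*+\varrho b/(4c_1)$. By \eqref{Pplus}, $P_+-P_*\le C\varrho b/\eps$. So \eqref{detstep} holds if $c_1$ is small.

\emph{Step 3: active classes are large.} We claim that there is $c_2=c_2(\eps)>0$ such that, if $m$ is active on day $i$,
\begin{equation}\label{large}
\frac N2\prod_{j=0}^m\beta_j(i)\ge n_1:=\frac{e^{c_2L}}\varrho .
\end{equation}
Since $b\ge e^{-\ell}$, we have $-\log\beta(t)\le(\ell-t)^++e^{-|\ell-t|}$. Moreover $t_i-j\Lambda'\ge(m-j)\Lambda'-C\varrho$, while $\varrho\ell/\Lambda\to0$ and $1/\Lambda=o(L)$. Therefore
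\[
-\sum_{j=0}^m\log\beta_j(i)\le\sum_{j\ge0}(\ell-j\Lambda')^++o(L)=\max_{q\ge1}\Big(q\ell-\binom q2\Lambda'\Big)+o(L).
\]
If $q=1$ or $q\le L/(2\ell)$, the bracket is at most $\ell\vee(L/2)\le(1-c)L$. For all other $q$ we have $\binom q2\Lambda\ge cL$ by \eqref{Lbounds}, and $q\ell-\binom q2\Lambda\le L$ by \eqref{Lambda}. The bracket is then at most $(1-c\eps)L$. As $N=e^L/\varrho$, this proves \eqref{large}.

\emph{Step 4: the noise.} Let $B$ be the number of mutations in class $j-1$ at the end of day $i$. Then
\[
S_j(i+1)-\tilde S_j=(S_j'-\bar S_j)+u(X_{j-1}'-\bar X_{j-1})+(B-uX_{j-1}').
\]
By Lemma \ref{lem:moments}, this has mean $O(\tilde S_j/N)$ and second moment $O(\tilde S_j)$. By Jensen's inequality the same bounds hold for the convex combinations $W_j$. Let $Z$ be one of $S_k,W_k,\dots,W_{k+d}$, and let $\xi_i=Z(i+1)/\tilde Z(i)-1$. As $\tilde Z\ge Z$, we get $|\E[\xi_i\,|\,\F_i]|\le C/N$ and $\E[\xi_i^2\,|\,\F_i]\le C/Z(i)$. Put
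\[
M_Z(i)=\sum_{i'<i}\log(1+\xi_{i'})\,\ind_{\{Z(i')\ge n_1\}} .
\]
The lemma concerns $O(L/\varrho)$ days. Summed over those of them with $Z\ge n_1$, the absolute conditional means are $O(Le^{-L})$ and the conditional second moments are $O(Le^{-c_2L})$. We use Doob's inequality, the bound $|\log(1+\xi)-\xi|\le\xi^2$ for $|\xi|\le1/2$, and a union bound over the $O(L)$ choices of $Z$. It follows that, with probability $1-o(1)$, $|M_Z(i)|\le L^{-3}$ for all $Z$ and all these days. We work on this event from now on.

We show by induction over the days that
\begin{equation}\label{Hbound}
H_m(i)\le4(m+1)L^{-3},\qquad0\le m\le d .
\end{equation}
Suppose this holds up to day $i$, so that $\sum_mH_m=o(1)$ up to then. We have $S_k=NP_0$ and $W_{k+m-1}\ge W_{k+m}\ge NP_0\cdots P_m$. By \eqref{large}, the numerator and denominator of $P_m$ are therefore at least $n_1$ on every day $i'\le i$ on which $m$ is active. For such a day, \eqref{detstep} gives
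\[
H_m(i'+1)\le\Big(H_m(i')\vee H_{m-1}(i')-\big(M(i'+1)-M(i')\big)\Big)^+,
\]
where $M=M_{W_{k+m}}-M_{W_{k+m-1}}$ for $m\ge1$, and $M=M_{S_k}$ for $m=0$. Assume $H_m(i+1)>4mL^{-3}$, and let $i_0\le i$ be the last day with $H_m(i_0)\le4mL^{-3}$. Then $m$ is active on the days $i_0,\dots,i$. Summing over these days gives $H_m(i+1)\le4mL^{-3}+|M(i+1)-M(i_0)|\le4(m+1)L^{-3}$. This proves \eqref{Hbound}.

\emph{Step 5: the takeover.} Once $t_i\ge d\Lambda'+1$, we have $W_{k+d}\ge n_1$, and \eqref{Hbound} gives $P_d\ge2b$. The latter means $(1-b)S_{k+d}\ge W_{k+d}/2$. By Lemma \ref{lem:drift} a),
\[
\tilde W_{k+d}\ge W_{k+d}+(1-b)\Delta_{k+d}\ge W_{k+d}(1+cD_{k+d}).
\]
If $y_{k'}<1-\eps$, then $D_{k+d}\ge c\eps^2d\varrho$. Suppose this were so on all days with $0\le t_i-d\Lambda'-1\le\eps d\Lambda$. There are at least $c\eps d\Lambda/\varrho$ such days. During them $\log W_{k+d}$ would grow by at least $c\eps^3d^2\Lambda-1\ge c\eps^3K^2L-1$. For $K$ large this contradicts $1/\varrho\le W_{k+d}\le N$. So $y_{k'}\ge1-\eps$ on one of these days, and on that day $\delta\tau(i)\le(1+4\eps)d\Lambda$.
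\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper} for $\lim\ell/L<1$]
Let $k_1=k(r)$ and $T=T_{k_1}((1-\eps)N)$. Since $T$ increases as $\eps$ decreases, it suffices to prove the bound up to a factor $1+C\eps$, for small $\eps$.

Divide the days into consecutive blocks. At the start of a block let $k=\max\{j\le k_1:y_j\ge\eps\}$, and let $d,k'$ be as in Lemma \ref{lem:block}. The block ends when $y_{k'}\ge1-\eps$, or when its growth time exceeds $(1+4\eps)d\Lambda/\delta_{k+1}$. Its growth time is thus at most $(1+5\eps)d\Lambda/\delta_{k+1}$. We consider the blocks that start before $T$.

Put $\Phi=\sum_{j=1}^{k_1+d}y_j/\delta_j$. Each $y_j$ is a submartingale, so no term of $\Phi$ decreases in conditional mean during a block. If $k<k_1$, then $y_j<\eps$ for all $j>k$ at the start of the block. By Lemma \ref{lem:block}, the terms with $k<j\le k'$ then gain at least $(1-4\eps)d/\delta_{k+1}$ in conditional mean. Hence the expected total growth time of the blocks with $k<k_1$ is at most $(1+C\eps)\Lambda\sum_{j\le k_1+d}1/\delta_j$.

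A block with $k=k_1$ reaches $T$ with conditional probability at least $1/2$. These blocks therefore contribute $O(d\Lambda/\varrho)=o(\Lambda/\varrho^2)$. The claim follows from \eqref{riemann} and $\Theta\sim\Lambda$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:clock}, \ref{thm:main} and \ref{thm:epi}}\label{sec:finish}

\begin{proof}[Proof of Theorem \ref{thm:clock}]
Consider first the truncated model with $r^*>r$. The first of the two variables in the theorem is at most the second. By Proposition \ref{prop:lower}, both exceed any $x<I(r)$ with probability tending to one. By Proposition \ref{prop:upper}, their means are at most $I(r)+o(1)$. So both converge to $I(r)$ in probability.

Apply this also to some $r'\in(r,r^*)$. With probability tending to one, class $k^*$ has not appeared by day $T_{k(r)}((1-\eps)N)$. Hence the result holds without truncation.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:epi}]
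Theorem \ref{thm:main} is the case $\psi\equiv1$ of Theorem \ref{thm:epi}. The function $h$ is determined by
\begin{equation}\label{hint}
r_0^2\int_1^{h(t)}\frac{x\,dx}{\psi(x)^2}=C(\gamma)t .
\end{equation}
Fix $t_0$ in its interval of existence, choose $r^*>r'>r_0h(t_0)$, and put $x_i=\varrho^2\tau(i)/\Theta$.

Before day $T_{k(r)}(1)$ all rates are below $r$. From day $T_{k(r)}((1-\eps)N)$ on, the supermartingale $z_{k(r)}$ stays below $\sqrt\eps$ with probability at least $1-\sqrt\eps$, and then $\bar R\ge(1-\sqrt\eps)r$. We apply Theorem \ref{thm:clock} on a fine finite grid of values $r$, with $\eps$ small. This shows that
\[
\bar R(i)=I^{-1}(x_i)+o(1)\qquad\text{and}\qquad\max_\nu R_{i,\nu}=I^{-1}(x_i)+o(1)
\]
in probability, uniformly over the days with $x_i\le I(r')$. In particular, with probability tending to one the truncation has no effect on these days.

Both $r_0F_i$ and $(\log\gamma)/\sigma_i$ lie between $\bar R(i)$ and $\max_\nu R_{i,\nu}$. The increments of $x_i$ are $O(\varrho^2/\Lambda)=o(1)$. Hence, uniformly over the same days,
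\[
\frac{C(\gamma)\,i}{\T_N}=\sum_{i'<i}\frac{\log\gamma}{\sigma_{i'}}(x_{i'+1}-x_{i'})
=\int_0^{x_i}I^{-1}(x)\,dx+o(1)=r_0^2\int_1^{F_i}\frac{x\,dx}{\psi(x)^2}+o(1).
\]
On the last of these days $F_i=r'/r_0+o(1)$. By \eqref{hint}, this day comes after $\T_Nt_0$ with probability tending to one. Comparing the display with \eqref{hint} now gives $\sup_{t\le t_0}|F_{\lfloor\T_Nt\rfloor}-h(t)|\to0$ in probability.
\end{proof}

\subsection{Proof of Theorem \ref{thm:nec}}\label{sec:nec}
Mutation pressure alone makes the fitness grow linearly. We first deduce from this that
\begin{equation}\label{pressure}
u\varrho\,\T_N'\to0 .
\end{equation}
Work in the original model, fix $t>0$, and let $k=k(4r_0f(t))$. By Lemma \ref{lem:mono} a), the expected increment of $N^{-1}\sum_\nu(R_{i,\nu}\wedge r_k)$ from day $i$ to day $i+1$ is at least $u\varrho\,\E z_k(i+1)$. Since $r_ky_k\le\bar R\le r_0F$, we have $z_k\ge1/2$ whenever $F\le2f(t)$. It follows that $r_k\ge(1/2-o(1))u\varrho\lfloor\T_N't\rfloor$. So $\limsup u\varrho\T_N'\le8r_0f(t)/t$, and $t\to\infty$ gives \eqref{pressure}.

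Now suppose that i) or ii) fails. Then along a subsequence one of the following holds, with constants that may depend on the subsequence:
\[
\text{(a)}\ \ N\varrho\le C\ \text{ and }\ \mu\to0,\qquad\qquad\text{(b)}\ \ \log(2+\mu)\le Cu/\varrho .
\]
Indeed, (b) holds if $N\varrho\le C$ and $\mu\ge c$. It also holds if $L\to\infty$ and $u/\varrho\ge cL$, because $\mu=e^Lu/\varrho$. Let $k_1=\lceil1/\varrho\rceil$. We show that
\begin{equation}\label{slow}
\P\big(T_{2k_1}(1)\ge c/(u\varrho)\big)\ge c .
\end{equation}
Before $T_{2k_1}(1)$ we have $F\le1+3/r_0$. As $f$ is unbounded, \eqref{pressure} and \eqref{slow} contradict the assumed convergence.

To prove \eqref{slow} we may truncate at $r^*=r_0+3$. Since $T_{2k_1}(1)\ge2k_1$, we may also assume $u\to0$. Put $n=(N\wedge u^{-1})/(20C_0)$, $\vartheta=\varrho\vee(1/n)$ and $T_k=T_k(n)$. It suffices to find $d=o(k_1)$ such that
\begin{equation}\label{slowstep}
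\P(T_{k+d}-T_k\ge cd/u)\ge1/2,\qquad0\le k\le k_1 .
\end{equation}
Then, with probability at least $1/3$, a quarter or more of the first $\lfloor k_1/d\rfloor$ increments $T_{(j+1)d}-T_{jd}$ are that long. Together with \eqref{max} this gives \eqref{slow}.

In case (a) we have $\vartheta\le C/N$. Take $d=1$, $w=\lfloor c_3/u\rfloor$ and $T=T_{k+1}\wedge(T_k+w)$. By Lemma \ref{lem:H} and Lemma \ref{lem:barrier},
\begin{align*}
\P(T_{k+1}\le T_k+w)&\le\E[1\wedge\vartheta X_{k+1}(T)]+\E[1\wedge\vartheta S_{k+2}(T)]\\
&\le Cu\,\E\sum_{i<T_k+w}X_k(i)\big(\vartheta+D_k(i)\big)+\mu .
\end{align*}
By \eqref{occ}, the days before $T_k$ contribute at most $CN$ to the expected sum. The next $w$ days contribute at most $C(N+w)$, because $\E S_k'-S_k\ge cX_kD_k-C$ by Lemmas \ref{lem:moments} and \ref{lem:drift} a). The probability is thus at most $C(\mu+c_3)$, which gives \eqref{slowstep} for small $c_3$.

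In case (b) use Lemma \ref{lem:delay} with $\theta=2$, $J=\infty$ and $T=T_k$. By Lemma \ref{lem:barrier}, $\E\Pi_{T_k}\le\sum_{j\ge0}(e^2/20)^j\le2$. So with probability at least $1/2$ we have $\sup_i\log\Pi_i\le Cu/\varrho$. Also $\log(N/n)\le C\log(2+\mu)\le Cu/\varrho$. On this event, \eqref{ratio} on day $T_{k+d}$ gives
\[
d\Big(2-\varrho\big(\tau(T_{k+d})-\tau(T_k)\big)\Big)\le C_2u/\varrho
\]
for a constant $C_2$. With $d=\lceil C_2u/\varrho\rceil$ we get $T_{k+d}-T_k\ge c/\varrho\ge cd/u$. This proves \eqref{slowstep}, and hence the theorem. \qed

\appendix
\section{Sampling from a Yule forest}

At the end of a day, the family sizes $Y_\nu$ of the founders are independent and geometric on $\{1,2,\dots\}$ with means $g_\nu$. Let $Y_A=\sum_{\nu\in A}Y_\nu$ and $Y=Y_A+Y_{A^c}$. Then $Y\ge N$ and $\E Y=\gamma N$.

\begin{proof}[Proof of Lemma \ref{lem:moments}]
Given the $Y_\nu$, the number $n'$ is hypergeometric with mean $m=NY_A/Y$. With $\bar y=\bar n/N$,
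\[
m-\bar n=\frac NY\,G,\qquad G:=(1-\bar y)(Y_A-\E Y_A)-\bar y\,(Y_{A^c}-\E Y_{A^c}).
\]
We have $\bar y\le Cn/N$ and $1-\bar y\le C(N-n)/N$. So $G$ is a linear combination of the centred $Y_\nu$ with coefficients in $[-1,1]$, whose absolute values add up to at most $Cn_\wedge$. The $Y_\nu$ have a uniformly bounded exponential moment. Hence so do $|G|/\sqrt{n_\wedge}$ and $\sqrt N|\eta|$, where $\eta=Y/(\gamma N)-1$.

By the symmetry of the hypergeometric law, $n'$ is a sum of $Y_A$ draws without replacement from a list of zeros and ones. Likewise $N-n'$ is a sum of $Y_{A^c}$ such draws. By Hoeffding \cite[Theorem 4]{Hoe}, the mean of a convex function of such a sum is at most its mean for draws with replacement. Therefore
\[
\E\big[e^{\lambda(n'-m)}\,\big|\,(Y_\nu)\big]\le\exp\big(\lambda^2(Y_A\wedge Y_{A^c})/8\big),\qquad\lambda\in\mathbb R .
\]
Taking $\lambda=\pm c/\sqrt{n_\wedge}$ and using $|m-\bar n|\le|G|$, we obtain the exponential bound.

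For the mean, write $N/Y=(1-\eta)/\gamma+\eta^2N/Y$. We have $\E G=0$, $|\E[G\eta]|\le Cn_\wedge/N$ by independence, and $\E[|G|\eta^2]\le C\sqrt{n_\wedge}/N$. So $|\E n'-\bar n|\le Cn_\wedge/N$.

Finally,
\[
V=\E\Big[Y_A\cdot\frac NY\cdot\frac{Y_{A^c}}Y\cdot\frac{Y-N}{Y-1}\Big]+\E\Big[\frac{N^2}{Y^2}\,G^2\Big].
\]
The factor multiplying $Y_A$ equals $(\gamma-1)/\gamma^2+O(Y_A/N+|\eta|)$, and $N^2/Y^2=\gamma^{-2}+O(|\eta|)$. Moreover $\E G^2=\sum_{\nu\in A}g_\nu(g_\nu-1)+O(n^2/N)$. The formula for $V$ follows by the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mono}]
a) Given $Y_A$ and $Y_{A^c}$, the number $n'$ is independent of the individual family sizes. Given these sizes and $n'$, the other $N-n'$ sampled cells are chosen uniformly from the $Y_{A^c}$ cells. Writing $\varphi_\nu$ for the value of $\varphi$ at founder $\nu$, we get
\[
\E[\Sigma'\,|\,n',Y_A,Y_{A^c}]=(N-n')\sum_{\nu\notin A}\varphi_\nu\,p_\nu,\qquad p_\nu=\frac{\E[Y_\nu\,|\,Y_{A^c}]}{Y_{A^c}}.
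\]
Let $g_\nu\ge g_{\nu'}$. Given $Y_\nu+Y_{\nu'}=t$, the weights of $Y_\nu$ on $\{1,\dots,t-1\}$ are nondecreasing, so its conditional mean is at least $t/2$. Thus $p_\nu\ge p_{\nu'}$. Chebyshev's sum inequality now gives $\sum_{\nu\notin A}\varphi_\nu p_\nu\le\Sigma/(N-n)$.

b) We may assume $S_k>0$. Let $A$ consist of the founders of class $j$, and $U$ of those of class at least $k$. Since the sample is uniform, $\E[X_j'/S_k']\le\E[Y_A/Y_U]$. For $\nu\in U$, realise $Y_\nu$ as a rate one Yule process at time $R_\nu\sigma$, and let $\hat Y_\nu\le Y_\nu$ be its value at time $r_k\sigma$. The $\hat Y_\nu$ are independent and identically distributed, and $\E[Y_A\,|\,(\hat Y_\nu)]=e^{(r_j-r_k)\sigma}\hat Y_A$. Therefore
\[
\E[Y_A/Y_U]\le\E[Y_A/\hat Y_U]=e^{(r_j-r_k)\sigma}\,\E[\hat Y_A/\hat Y_U]=e^{(r_j-r_k)\sigma}X_j/S_k .\qedhere
\]
\end{proof}

\end{document}
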